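\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\CKh}{\operatorname{CKh}^{\pm}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\boldsymbol{\varepsilon}}

\title[A sharp adjunction inequality for $\Phi$]{A sharp adjunction inequality for Ballinger's concordance homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the slice genus bound for Ballinger's invariant $\Phi$ to surfaces in blow-ups of the four-ball, obtaining an inequality that is sharp for every genus and homology class. We then compute $\Phi$ for all algebraic knots, which proves Ballinger's conjecture on torus knots and determines the Khovanov width of these knots. We also show that $\Phi$ is always linear on $[1,2]$, and that it detects a $\Z^\infty$ summand of the group of topologically slice knots.
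\end{abstract}

\maketitle

\section{Introduction}

In \cite{family}, Ballinger combined the Lee and $E(-1)$ differentials on rational Khovanov homology to produce concordance homomorphisms $\Phi_K(\alpha)$, $\alpha \in [0,2]$, modelled on the invariant $\Upsilon$ of \cite{oss}. The function $\Phi_K$ is continuous and piecewise linear. Its slope at $0$ is Rasmussen's $s(K)$, its slope at $2$ is $-t(K)$ for the invariant $t$ of \cite{eminus}, and it satisfies
\begin{equation}\label{oldbound}
|\Phi_K(\alpha)| \le 2g_4(K)\Lambda(\alpha), \qquad \Lambda(\alpha) = \min(\alpha,2-\alpha).
\end{equation}
The purpose of this paper is to find the optimal form of this bound in a blow-up of $B^4$, and to show that it is an equality for every algebraic knot.

Write $m \preceq n$ if $0 \le m \le n$ and $m \equiv n \pmod 2$. For an integer $n \ge 0$, set
\begin{equation*}
\phi_n(\alpha) = \min_{m \preceq n} \left( \alpha\, m(m-1) + (2-\alpha)\frac{n^2-m^2}{2} \right).
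\end{equation*}
Replacing $m$ by $m-2$ adds $4m-4-(6m-8)\alpha$ to the expression being minimized. So the slope of $\phi_n$ drops by $6m-8$ at
\begin{equation*}
\alpha_m = \frac{2m-2}{3m-4}, \qquad 2 \le m \preceq n,
\end{equation*}
and changes nowhere else. The points $\alpha_m$ decrease from $\alpha_2 = 1$ towards $2/3$. We have $\phi_0 = \phi_1 = 0$, while for $n \ge 2$ the function $\phi_n$ equals $n(n-1)\alpha$ on $[0,\alpha_n]$ and $\lfloor n^2/2 \rfloor (2-\alpha)$ on $[1,2]$.

\begin{theorem}\label{adjunction}
Suppose that $K$ bounds a smooth, connected, oriented surface of genus $g$ in $B^4 \# k\CPbar$, and let $n_1,\dots,n_k$ be the absolute values of its intersection numbers with the exceptional spheres. Then for all $\alpha \in [0,2]$,
\begin{equation*}
\Phi_K(\alpha) \le 2g\Lambda(\alpha) + \sum_{j=1}^k \phi_{n_j}(\alpha).
\end{equation*}
For every choice of $g,n_1,\dots,n_k$, there are a knot and a surface for which equality holds for all $\alpha$.
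\end{theorem}

The case $k = 0$, applied to $K$ and $-K$, is \eqref{oldbound}. The slope at $\alpha = 0$ gives Ren's adjunction inequality for $s$ \cite{ren}, whose nullhomologous case is due to Manolescu, Marengon, Sarkar, and Willis \cite{mmsw}. The slope at $\alpha = 2$ concerns only $t$, for which see \cite{eminus}. The full inequality is stronger than these two ends together. For instance, $T_{3,4} \# T_{3,4}$ has $\Phi = 2\phi_3$, which has the same end slopes as $\phi_4$. Since $2\phi_3(4/5) = 48/5 > 44/5 = \phi_4(4/5)$, the theorem nevertheless rules out a disc of degree $4$.

An algebraic knot is the link of an irreducible plane curve singularity. Resolving the singularity gives a disc in a blow-up of $B^4$, whose intersection numbers form the multiplicity sequence of the singularity.

\begin{theorem}\label{algebraic}
If $K$ is an algebraic knot with multiplicity sequence $m_1,\dots,m_k$, then $\Phi_K = \sum_j \phi_{m_j}$. In particular, for coprime positive $p$ and $q$,
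\begin{equation*}
\Phi_{T_{n,n+1}} = \phi_n \qquad \text{and} \qquad \Phi_{T_{p,q+p}} = \Phi_{T_{p,q}} + \Phi_{T_{p,p+1}}.
\end{equation*}
\end{theorem}

The last two formulas are the conjecture that closes \cite{family}, where it was verified for $p \le 3$ and for other small $p,q$. The slope at $2$ was known: $t$ was computed for torus knots in \cite{eminus}, and Cooper \cite{cooper} showed that $t(K) = \sum_j \lfloor m_j^2/2 \rfloor$ for algebraic knots. For related results in knot Floer homology, see \cite{bd,bn,fk}.

The lower bound in Theorem~\ref{algebraic} comes from a vanishing theorem for Khovanov homology, which turns out to be sharp as well. Below, $h$ and $q$ are the homological and quantum gradings.

\begin{theorem}\label{support}
Let $K$ be as in Theorem~\ref{algebraic} and let $\alpha \in [0,1]$. Over any field, the minimum of $\alpha(q-3h) + (2-\alpha)h$ on the support of the reduced Khovanov homology of $K$ is $\sum_j \phi_{m_j}(\alpha)$. The smallest and largest values of $\delta = q-2h$ on this support are $\sum_j \lfloor m_j^2/2 \rfloor$ and $\sum_j m_j(m_j-1)$.
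\end{theorem}

Thus the reduced Khovanov width of $K$ is $1 + \sum_j \lfloor (m_j-1)^2/4 \rfloor$. For $T_{n,n}$ and $T_{n,n+1}$, finer bounds on the support were proven by Ren \cite{ren} using an induction of Sto\v{s}i\'c \cite{stosic}. Our argument also uses skein exact sequences, but arranges them to follow the Euclidean algorithm.

It was left open in \cite{family} whether the interval $[1,2]$ can improve the slice genus bound. It cannot.

\begin{theorem}\label{linear}
For every knot $K$ and every $\alpha \in [1,2]$, $\Phi_K(\alpha) = (2-\alpha)t(K)$.
\end{theorem}

Finally, the $\Z^\infty$ summand found in \cite{family} has a basis of knots that are not algebraically slice. The results above let $\Phi$ see much further into the concordance group.

\begin{theorem}\label{topslice}
The restriction of $\Phi$ to the smooth concordance group of topologically slice knots has free abelian image of infinite rank, and so splits off a $\Z^\infty$ summand.
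\end{theorem}

The existence of such a summand is known from knot Floer homology \cite{hom,oss}, and our examples are cables of the kind used there.

\section{The bifiltered complex of a link}

We will need the complex of \cite{eminus} for links as well as knots, so we begin by recalling it, with coefficients in $\Q$. Let $D$ be a link diagram, made connected by adding dotted arcs with endpoints on the link. Assign a variable to each complementary region, and let $R(D)$ be the polynomial ring generated by the differences of these variables. An oriented edge $e$ has an edge variable $x_e$, the region on its left minus the region on its right. Modules are bigraded by $(i,h)$, where $i = q-3h$ is the internal grading, and the variables have degree $(-2,0)$. Write $K(f,f')$ for the Koszul matrix factorization of $ff'$ whose two maps are $f$ and $f'$.

If $r_0,\dots,r_3$ are the regions around a crossing or dotted arc, in cyclic order, put
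\begin{equation*}
a = r_0-r_2, \qquad b = r_1-r_3, \qquad c = r_1-r_2+r_3-r_0.
\end{equation*}
A dotted arc separating $r_0$ from $r_2$ is assigned $K(a,bc)$. The saddle map from $K(a,bc)$ to $K(b,ac)$ has entries $\pm 1$ and $\pm c$ and degree $(-1,0)$, and its composite with the reverse saddle is $\pm c$. A crossing $v$ whose $0$-resolution joins $r_0$ to $r_2$ is assigned the cone $M_v$ of the saddle map. After adjusting signs, $M_v$ has a basis $\theta_0,\theta_1,\eta_0,\eta_1$ in degrees $(1,0),(2,0),(0,1),(-1,1)$, with
\begin{equation}\label{crossing}
d\theta_1 = a\theta_0 - \eta_1, \quad d\theta_0 = bc\,\theta_1 + c\,\eta_0, \quad d\eta_1 = ac\,\eta_0, \quad d\eta_0 = b\,\eta_1.
\end{equation}
The potentials $abc$ sum to zero, so the tensor product of all these factorizations over $R(D)$ is a complex $C(D)$. It is graded by $i$ and filtered by $h$. If $D$ represents an oriented link $L$ and has $n_-$ negative crossings, then $C(L)$ is $C(D)$ with $h$ lowered by $n_-$. We use the following facts from \cite[Section 3]{eminus}.

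\begin{prop}\label{recall}
Reidemeister moves and changes of the dotted arcs induce filtered chain maps of internal degree $0$ on $C(L)$. These are homotopy equivalences, and are linear over the edge variables outside of the move. Adding a split circle with edge variable $x'$ replaces $C(L)$, up to filtered equivalence, by $C(L) \oplus x'C(L)$ with $i$ raised by $1$. A crossingless diagram of the unlink $U_\ell$ has homology $\Q[x_1,\dots,x_\ell]/(x_j^2-x_k^2)$, with $1$ in degree $(\ell-1,0)$ and $x_j$ an edge variable of the $j$th component.
\end{prop}

Give $L$ a basepoint, let $x$ be the variable of the oriented edge containing it, and set $\CKh(L) = C(L)/(x-1)$. Directly from the definition, connected sum at the basepoints corresponds to tensor product. For $\alpha \in [0,2]$, let
\begin{equation*}
\gr_\alpha = \alpha i + (2-\alpha)h.
\end{equation*}
We give $\CKh(L)$ the decreasing filtration induced by $\gr_\alpha$. The level of a homology class is the deepest filtration level containing a representative.

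\begin{lemma}\label{basis}
The homology of $\CKh(L)$ has a basis $\{\mathfrak{s}_o\}$ indexed by the orientations $o$ that agree with that of $L$ at the basepoint. Up to scale, $\mathfrak{s}_o$ is characterized by $x_e\mathfrak{s}_o = \mathfrak{s}_o$ for all edges $e$ oriented according to $o$.
\end{lemma}
\begin{proof}
Forget the filtration. Cancelling $\theta_1$ against $\eta_1$ in \eqref{crossing} gives $M_v \simeq K(c,ab)$. So $c$ acts nullhomotopically at a crossing, as does $a$ at a dotted arc. Up to sign, these are the differences of the variables of consecutive edges along a strand. Hence all edges of an oriented component act in the same way on homology.

The factorization $K(c,ab)$ is symmetric in $a$ and $b$, so crossing changes do not affect the homotopy type of $C(D)$ over $R(D)$. By Proposition~\ref{recall}, the homology of $C(L)$ is therefore $\Q[x_1,\dots,x_\ell]/(x_j^2-x_k^2)$, with one variable for each component. This is free over $\Q[x]$, and its quotient by $x-1$ is the ring of functions on the sign vectors with $x = 1$.
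\end{proof}

\begin{defn}
Let $\mathfrak{s}_L$ be the class associated to the given orientation of $L$, and let $\Phi_L(\alpha)$ be its level.
\end{defn}

For a knot, this is the invariant of \cite{family}. For the unlink, $\mathfrak{s}_{U_\ell} = \prod_{j > 1}(1+x_j)$ involves the monomial $x_2 \cdots x_\ell$, so
\begin{equation}\label{unlink}
\Phi_{U_\ell}(\alpha) = -(\ell-1)\alpha.
\end{equation}
The next argument is that of \cite{rasmussen,bw}.

\begin{prop}\label{cobordism}
If $\Sigma \subset S^3 \times I$ is a connected oriented cobordism between a knot $K$ and a based link $L$, then $\Phi_K(\alpha) \le \Phi_L(\alpha) - \alpha\chi(\Sigma)$.
\end{prop}
\begin{proof}
Straighten an arc in $\Sigma$ joining the basepoints, and present $\Sigma$ as a movie from $K$ to $L$ taking place away from the basepoint. To a birth and a death, assign respectively the inclusion of the first summand and the projection to the second summand of $C \oplus x'C$. These have degree $(1,0)$, and oriented saddles have degree $(-1,0)$. So the resulting map $\CKh(K) \to \CKh(L)$ shifts the filtration by $\alpha\chi(\Sigma)$.

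A birth sends $\mathfrak{s}_o$ to a combination, with nonzero coefficients, of the classes of the two extensions of $o$. A death sends $\mathfrak{s}_o$ to a nonzero multiple of the class of the restriction of $o$. A saddle commutes with the edge variables. It therefore kills $\mathfrak{s}_o$ if $o$ does not extend over it, and otherwise sends $\mathfrak{s}_o$ to a multiple of the class of the induced orientation. In the second case $c$ acts on $\mathfrak{s}_o$ by $\pm 2$, so composing with the reverse saddle shows that the multiple is nonzero.

No initial portion of $\Sigma$ has a closed component, so distinct orientations of it extending that of $K$ restrict to distinct orientations of its outgoing boundary. By induction, the image of $\mathfrak{s}_K$ is a combination of exactly the corresponding classes, with nonzero coefficients. Since $\Sigma$ is connected, the final image is a nonzero multiple of $\mathfrak{s}_L$.
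\end{proof}

\section{Translating the edge variables}

The proof of Theorem~\ref{linear} consists of lifting the substitution $x \mapsto x+1$ to $C(K)$. The operator used to do this is a version of the operator $F_2$ of Gorsky, Hogancamp, and Mellit \cite{ghm}. Its interaction with the differentials on HOMFLY-PT homology is studied in \cite{cg}, and a counterpart in Khovanov homology was constructed by Sano \cite{sano,sano2}. All commutators below are graded by the parity of $i$.

\begin{lemma}\label{connection}
For a knot $K$, there is a $\Q$-linear chain map $\nabla: C(K) \to C(K)$ that raises $i$ by $2$, lowers $h$ by at most $2$, and satisfies $[\nabla,x] = 1$.
\end{lemma}
\begin{proof}
Take a diagram $D$ with $N$ crossings and no dotted arcs. Sending each region variable to the winding number of the region defines a derivation $\partial$ of $R(D)$ with $\partial x_e = 1$ for every edge oriented along $K$. In particular, $\partial c_v = 0$ at each crossing $v$. Let $\partial$ act on $C(K)$ through the coefficients in the standard basis. Then $[\partial,d] = \sum_v d_v'$, where $d_v'$ is the entrywise derivative of the differential $d_v$ of $M_v$. Differentiating $d_v^2 = a_vb_vc_v$ gives
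\begin{equation*}
[d_v,d_v'] = l_vc_v, \qquad l_v = \partial(a_vb_v).
\end{equation*}

Work for the moment with $M_v$ over $\Q[a,b,c]$, where it is homotopy equivalent to $K(c,ab)$. There is a homotopy $\xi_v$ of internal degree $1$ with $[d_v,\xi_v] = c_v$. Since $c$ and $ab$ are coprime, every closed odd endomorphism is nullhomotopic. Hence
\begin{equation*}
d_v' - l_v\xi_v = [d_v,G_v]
\end{equation*}
for some $G_v$ of internal degree $2$. Both $\xi_v$ and $G_v$ lower $h$ by at most $1$, since $M_v$ occupies only two adjacent values of $h$. Extend them to $C(K)$.

The space of linear forms in $R(D)$ has dimension $N+1$ and is spanned by the edge variables. As $K$ is a knot, it is spanned by $x$ and the $c_v$, so these form a basis. Differentiating $\sum_v a_vb_vc_v = 0$ gives $\sum_v l_vc_v = 0$. Comparing coefficients, $l_v = \sum_w \lambda_{vw}c_w$ for an antisymmetric rational matrix $(\lambda_{vw})$. For $v \ne w$ we have $[d,\xi_v\xi_w] = c_v\xi_w - c_w\xi_v$. Therefore the $R(D)$-linear map
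\begin{equation*}
G = \sum_v G_v - \sum_{v < w} \lambda_{vw}\xi_v\xi_w
\end{equation*}
satisfies $[d,G] = \sum_v d_v' = [\partial,d]$, and we can take $\nabla = \partial + G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
The internal grading on $C(K)$ is bounded above, so $\nabla$ is locally nilpotent and $\exp(\nabla)$ is a chain automorphism. It satisfies $\exp(\nabla)(x-1) = x\exp(\nabla)$, so it induces an isomorphism from $\CKh(K)$ to $\bar{C}(K) = C(K)/(x)$. Each component of $\nabla$ changes $\gr_\alpha$ by at least $2\alpha - 2(2-\alpha)$, which is nonnegative for $\alpha \ge 1$. For such $\alpha$, both $\exp(\nabla)$ and $\exp(-\nabla)$ are filtered, so $\Phi_K(\alpha)$ is the level of the generator of the homology of $\bar{C}(K)$.

The complex $\bar{C}(K)$ is graded by $i$ and has its homology in degree $0$, so the components of a representative with $i \ne 0$ can be discarded. By definition, $t(K)$ is the deepest $h$-filtration level containing a representative. The level for $\gr_\alpha$ is therefore $(2-\alpha)t(K)$.
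\end{proof}

\section{Full twists and the genus bound}

As in \cite{mmsw,ren}, Theorem~\ref{adjunction} reduces to a statement about the links $T_{\ell,\ell}$.

\begin{prop}\label{twist}
Let $L$ be the positive torus link $T_{\ell,\ell}$, $\ell \ge 2$, reoriented so that the numbers of strands running in the two directions differ by $n$. For each $m \preceq n$, there is a chain map $\CKh(L) \to \CKh(U_\ell)$ that sends $\mathfrak{s}_L$ to a nonzero multiple of $\mathfrak{s}_{U_\ell}$ and lowers the filtration by at most
\begin{equation*}
\alpha\, m(m-1) + (2-\alpha)\frac{n^2-m^2}{2}.
\end{equation*}
\end{prop}

These maps will come from maps of Soergel bimodules, and will act on homology by Schur polynomials. To pass between the various complexes we use a standard observation.

\begin{lemma}\label{acyclic}
Let $(V,d)$ be a complex with an auxiliary bounded $\Z$-grading, in which $d$ is the sum of a term $d_+$ of degree $1$ and terms of degree at most $0$. If $(V,d_+)$ is acyclic, then so is $(V,d)$.
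\end{lemma}
\begin{proof}
The top component of a cycle is killed by $d_+$, so equals $d_+z$ for a homogeneous $z$. Subtracting $dz$ lowers the top degree of the cycle, and this can only happen finitely many times.
\end{proof}

Let $R = \Q[x_1,\dots,x_\ell]$, and write $x_k$ and $x_k'$ for the left and right actions on an $R$-bimodule. Let $B_k$ be the tensor product of two copies of $R$ over the polynomials symmetric in $x_k$ and $x_{k+1}$. To the braid generator $\sigma_k$, assign the complex
\begin{equation*}
R \longrightarrow B_k, \qquad 1 \longmapsto x_k - x_{k+1}',
\end{equation*}
with the two units in degrees $(1,0)$ and $(0,1)$. This map is injective, and its cokernel is $R$ with one action twisted by a transposition. Fix a positive word for the full twist, of length $N = \ell(\ell-1)$, and let $F$ be the corresponding tensor product. All terms are free as left and as right $R$-modules, and the braid is pure. So the projections to the cokernels give a surjective quasi-isomorphism
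\begin{equation*}
\pi: F \longrightarrow R
\end{equation*}
of degree $(0,-N)$, supported on the last term of $F$.

Gorsky and Hogancamp \cite{gh} deform $F$ to a curved complex $F^y = F[y_1,\dots,y_\ell]$. Its differential is $d + \sum_k y_k\xi_k$, where the $\xi_k$ are bimodule maps lowering $h$ by $1$, and it squares to $\sum_k y_k(x_k-x_k')$. In our gradings, which are a linear reparametrization of theirs, $y_k$ has degree $(-4,2)$.

\begin{theorem}[Gorsky--Hogancamp]\label{haiman}
Up to an overall shift, the homology of the complex $\Hom(F^y,R[y])$ of $y$-linear bimodule maps is isomorphic, as a bigraded $\Q[x,y]$-module, to the ideal $J \subset \Q[x,y]$ generated by the polynomials that are antisymmetric under simultaneous permutations of the $x_k$ and $y_k$.
\end{theorem}

In the conventions of \cite{gh}, $F^y$ is a shift of the inverse of the full twist $\mathrm{FT}^y$. So the complex above is equivalent to $\Hom(R[y],\mathrm{FT}^y)$, and the statement is the Hochschild degree zero part of \cite[Theorem 1.5]{gh}.

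Let $\Delta = \prod_{j<k}(x_j-x_k)$. The $y$-linear extension of $\pi$ is closed, since the $\xi_k$ miss the last term of $F$. It lies in the lowest $h$-degree of the Hom complex, where there are no boundaries. It thus corresponds to a nonzero element of the lowest $h$-degree of $J$, which is $R\Delta$. As $\pi$ is surjective, it is not divisible by a nonconstant polynomial. After rescaling the isomorphism, $\pi$ corresponds to $\Delta$.

For $m \preceq \ell$, put $r = (\ell-m)/2$, and let $\Delta_m \in J$ be the determinant of the $\ell \times \ell$ matrix with $k$th row
\begin{equation*}
(1,y_k,\dots,y_k^{\ell-r-1},\ x_k,x_ky_k,\dots,x_ky_k^{r-1}).
\end{equation*}
Choose a homogeneous closed map $f: F^y \to R[y]$ corresponding to $\Delta_m$. Then
\begin{equation}\label{proportional}
\Delta \cdot f \simeq \Delta_m \cdot \pi.
\end{equation}
The polynomial $\Delta$ has degree $N/2$ in $x$, while $\Delta_m$ has degree $r$ in $x$ and $N/2 - r(\ell-r)$ in $y$. It follows that
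\begin{equation}\label{degree}
\deg f = \left( -m(m-1),\ -\frac{\ell^2-m^2}{2} \right).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{twist}]
Let $D$ be the closure of our braid word, with $\ell-1$ dotted arcs joining adjacent closing strands. The regions of $D$ are those of the open braid. Let $x_k$ and $x_k'$ be the edge variables at the bottom and top of the braid, for the braid orientation, and put the basepoint on a bottom edge. The dotted arcs contribute a factorization
\begin{equation*}
Q = \bigotimes_{k=1}^{\ell-1} K(t_k,u_k), \qquad t_k = \sum_{j \le k}(x_j-x_j'),
\end{equation*}
over $\Q[x,x']/(t_\ell)$, with potential $\pm\frac13\sum_k(x_k^3-x_k'^3)$. Both $t_\ell$ and this potential act by zero on $F$ and on $R$. When $x = x'$, we have $u_k = \pm(x_k^2-x_{k+1}^2)$ with a sign independent of $k$. In particular, $R \otimes Q = C(U_\ell)$.

We first compare $C(D)$ with $F \otimes Q$. At each crossing, send $\theta_0$ and $\eta_0$ to $1$, and send $\theta_1$ and $\eta_1$ to $0$. By \eqref{crossing}, this is a chain map from $M_v$ to
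\begin{equation*}
R(D)/(a_v) \xrightarrow{\ c_v\ } R(D)/(a_vc_v).
\end{equation*}
The tensor product of these two-term complexes over $R(D)$ is isomorphic to $F$. We obtain an $R$-linear chain map $\rho: C(D) \to F \otimes Q$ of degree $(0,0)$.

Number the crossings from the bottom. Then $R(D) = R[a_1,\dots,a_N]$, and $c_v$ is $\pm a_v$ plus a linear form in earlier variables. So any choice of $a_v$ or $a_vc_v$ at each crossing gives a regular sequence, and this remains true modulo $x-1$. Grade the cone of $\rho$ by minus the number of factors $\theta_1$ and $\eta_1$, with $F \otimes Q$ in degree $1$. With respect to $d_+$, it is a sum of augmented Koszul complexes of these regular sequences. By Lemma~\ref{acyclic}, $\rho$ is a quasi-isomorphism modulo $x-1$.

Next we compute the effect of $f$ on homology. Put
\begin{equation*}
Q^y = \bigotimes_{k=1}^{\ell-1} K(t_k,u_k-y_k+y_{k+1}).
\end{equation*}
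This changes the potential by $-\sum_k y_k(x_k-x_k')$, so $F^y \otimes Q^y$ is a chain complex. Both $\pi$ and $f$ induce chain maps from it to $R[y] \otimes Q^y$. The map induced by $\pi$ is a quasi-isomorphism, by Lemma~\ref{acyclic} applied to its cone graded by position in $F$. The same holds modulo $(y_1,\dots,y_\ell,x-1)$, because the cone of $F \to R$ is a bounded acyclic complex of free left $R$-modules.

The target $R[y] \otimes Q^y$ is the Koszul complex of the regular sequence
\begin{equation*}
\pm(x_k^2-x_{k+1}^2) - y_k + y_{k+1}, \qquad 1 \le k < \ell.
\end{equation*}
Its homology is thus the domain $\Q[x_1,\dots,x_\ell,\tau]$, on which $y_k$ acts by $\tau \pm x_k^2$. After this substitution, column operations turn $\Delta_m$ into plus or minus the alternant in the $x_k$ with exponents
\begin{equation*}
0,2,\dots,2(\ell-r-1) \qquad \text{and} \qquad 1,3,\dots,2r-1.
\end{equation*}
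So $\Delta_m$ acts by $\pm s_\lambda\Delta$, where $s_\lambda(x_1,\dots,x_\ell)$ is the Schur polynomial of the staircase partition $\lambda = (m-1,m-2,\dots,1)$. Cancelling $\Delta$ in \eqref{proportional}, we find that on homology
\begin{equation}\label{schur}
f_* = \pm s_\lambda\pi_*.
\end{equation}
Reduction modulo $(y_1,\dots,y_\ell,x-1)$ is surjective on the homology of the target, since the homology of $\CKh(U_\ell)$ is generated over $R$ by the image of $1$. As $\pi_*$ is an isomorphism before and after reduction, reduction is also surjective on the homology of the source. Hence \eqref{schur} remains true after reduction.

Now consider the reduced maps $\pi\rho$ and $f\rho$ from $\CKh(L)$ to $\CKh(U_\ell)$, orienting the strands of $U_\ell$ like those of $L$. The first is an $R$-linear quasi-isomorphism, so it sends $\mathfrak{s}_L$ to a nonzero multiple of $\mathfrak{s}_{U_\ell}$. The second differs from it on $\mathfrak{s}_L$ by the factor $\pm s_\lambda(\epsilon_1,\dots,\epsilon_\ell)$, where $\epsilon_k = \pm 1$ is the direction of the $k$th strand.

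All hook lengths of $\lambda$ are odd, so by the Murnaghan--Nakayama rule $s_\lambda$ is a polynomial in the odd power sums. Pairs of opposite arguments can therefore be deleted, and the factor is $\pm s_\lambda(1,\dots,1)$ with $n$ arguments. This is nonzero, since $m \le n$ implies that $\lambda$ has at most $n$ rows.

Finally, $L$ has $(\ell^2-n^2)/2$ negative crossings in the diagram $D$. By \eqref{degree}, the map $f\rho: C(L) \to C(U_\ell)$ has degree $(-m(m-1),-(n^2-m^2)/2)$, which gives the stated filtration shift.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{adjunction}]
By Theorem~\ref{linear}, both sides are constant multiples of $2-\alpha$ on $[1,2]$, so suppose $\alpha \le 1$. Call the surface $\Sigma$. After blowing up a point away from $\Sigma$ if necessary, we have $k \ge 1$. After an isotopy, $\Sigma$ meets the $j$th exceptional sphere transversely in $\ell_j \ge 2$ points. It then meets the boundary of a small neighborhood of this sphere in a link $L_j$ as in Proposition~\ref{twist}, with parameters $\ell_j$ and $n_j$.

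Choose one component of each $L_j$, and join these components in a chain by $k-1$ disjoint arcs in $\Sigma$. Remove neighborhoods of the spheres and the arcs. What remains is a connected cobordism in $S^3 \times I$ between $K$ and $L = L_1 \# \cdots \# L_k$, of Euler characteristic $-2g - \sum_j(\ell_j-1)$.

For each $j$, take the map of Proposition~\ref{twist} for an $m$ realizing the minimum in $\phi_{n_j}(\alpha)$. The tensor product of these maps sends $\mathfrak{s}_L$ to a nonzero multiple of the class of an unlink with $1 + \sum_j(\ell_j-1)$ components. By \eqref{unlink},
\begin{equation*}
\Phi_L(\alpha) \le \sum_j \phi_{n_j}(\alpha) - \alpha\sum_j(\ell_j-1).
\end{equation*}
Proposition~\ref{cobordism} now gives $\Phi_K(\alpha) \le 2g\alpha + \sum_j \phi_{n_j}(\alpha)$.
\end{proof}

\section{Braids in the torus and the support of Khovanov homology}

This section uses only ordinary reduced Khovanov homology, over an arbitrary field. Its goal is the following bound.

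\begin{prop}\label{vanishing}
If $K$ is an algebraic knot with multiplicity sequence $m_1,\dots,m_k$ and $\alpha \in [0,1]$, then the reduced Khovanov homology of $K$ is supported where $\gr_\alpha \ge \sum_j \phi_{m_j}(\alpha)$.
\end{prop}

Fix $\beta \in [0,\frac12]$. For a framed link $L$, let $\mu(L)$ be the minimum of
\begin{equation*}
q - (1+2\beta)h - (1-\beta)\operatorname{wr}
\end{equation*}
on the support of its reduced Khovanov homology, taken over all choices of basepoint. Here $\operatorname{wr}$ is the writhe of a blackboard framed diagram. This grading does not depend on the orientation. Indeed, on the cube of resolutions it is computed by adding $\pm 1$ for the label of each unmarked circle, $\beta$ for each $0$-resolution, and $-\beta$ for each $1$-resolution.

The differential has degree $-1-2\beta$. So if $L_0$ and $L_1$ are the resolutions of a crossing of $L$, the skein exact sequence gives
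\begin{equation}\label{skein}
\begin{aligned}
\mu(L) &\ge \min\{\mu(L_0)+\beta,\ \mu(L_1)-\beta\}, \\
\mu(L_1) &\ge \min\{\mu(L)+\beta,\ \mu(L_0)-1\}.
\end{aligned}
\end{equation}
Also, adding a split $0$-framed unknot lowers $\mu$ by $1$.

The role of $\phi_n$ will be played by
\begin{equation*}
\kappa_n = \max_{m \preceq n}\,(m-\beta m^2).
\end{equation*}
Clearly $\kappa_m \le \kappa_n$ when $m \preceq n$. Comparing the terms for $m \preceq n-1$ and $m+1 \preceq n$ shows that
\begin{equation}\label{kappa}
\kappa_n \ge \kappa_{n-1} + 1 - (2n-1)\beta.
\end{equation}

\subsection{Words in the thickened torus}

Let $\ve$ be a small positive multiple of $(1,1)$. We consider tangles in $(\R^2/\Z^2) \times I$ with two endpoints on each boundary torus, differing by $\pm\ve$. All tangles are framed by the constant horizontal vector $(1,-1)$. Translating the level tori by varying amounts is a framed isotopy, and we work up to such translations. A two-strand braid is then determined by the path in $\R^2 \setminus \Z^2$ traced out by the difference of its two points.

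Let $T$ be the counterclockwise half turn, which is a positive crossing, and let $S = T^{-1}$. Let $E$ be a cap followed by a cup. For a primitive vector $\va$ with nonnegative entries, let $P_\va$ be the braid in which the difference moves along the segment from $\ve$ to $\va-\ve$. Only finitely many $\va$ occur in each argument, and $\ve$ is taken small with respect to them.

Words in these letters are read from bottom to top, and the closure $\hat{w}$ of a word $w$ is formed by adding a cup below and a cap above. In $P_\va$, the two points travel halfway around the torus in opposite directions and meet again. So the closure of $P_\va(EP_\va)^{n-1}$ consists of $n$ parallel curves of class $\va$, with the framing given by the torus. The following relations are a form of the presentation of the double affine braid group of type $A_1$ \cite{cherednik}.

\begin{lemma}\label{relations}
Suppose $\det(\va,\vb) = 1$, and write $X = P_\va$, $Y = P_\vb$, and $Z = P_{\va+\vb}$. Then $X^2 = Y^2 = Z^2 = 1$, and for $n \ge 1$,
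\begin{equation*}
Z(TZ)^{n-1} = XS(ZS)^{n-1}Y.
\end{equation*}
\end{lemma}
\begin{proof}
The braid $P_\va$ exchanges the two points, so a second copy retraces the path of the first. The path of $XSY$ runs from near $0$ to near $\va$, turns clockwise around $\va$, and continues to near $\va+\vb$. It thus passes $\va$ on the inside of the triangle with vertices $0$, $\va$, and $\va+\vb$. This triangle contains no other lattice points, so $XSY = Z$. Therefore $S = XZY$ and $T = YZX$, and both sides of the last identity are equal to $Z(YZXZ)^{n-1}$.
\end{proof}

Fix an orientation-preserving embedding of the thickened torus in $S^3$. For a word $w$, let $\nu(w)$ be $\mu(\hat{w})$ plus the number of letters $E$ in $w$. The $0$- and $1$-resolutions of $T$ are the identity and $E$, and those of $S$ are $E$ and the identity. Using $\beta \le \frac12$ for the second line, \eqref{skein} gives, for any words $u$ and $v$,
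\begin{align}
\nu(uTv) &\ge \min\{\nu(uv),\ \nu(uEv)\} - (1+\beta), \label{removeT} \\
\nu(uSv) &\ge \min\{\nu(uv),\ \nu(uEv)\} - (1-\beta), \label{removeS} \\
\nu(uEv) &\ge \min\{\nu(uv),\ \nu(uTv)+1+\beta\}. \label{removeE}
\end{align}
We also have $\nu(uEEv) = \nu(uEv)$.

For a letter $P$, let $W_n(P)$ be the set of words in $P$ and $E$ in which $P$ occurs exactly $n$ times. The next lemma plays the part of a single blow-down.

\begin{lemma}\label{blowdown}
With $X,Y,Z$ as above, let $u$ and $v$ be any words and let $w \in W_n(Z)$. Then there are $w' \in W_n(X)$ and $w'' \in W_n(Y)$ with
\begin{equation*}
\nu(uwv) \ge \nu(uw'w''v) - \kappa_n.
\end{equation*}
\end{lemma}
\begin{proof}
We induct on $n$, for all $u$ and $v$ at once. The case $n = 0$ is trivial. If $w$ contains $ZZ$, cancel this pair and apply the case $n-2$. Inserting $XX$ and $YY$ into the resulting words proves the claim, since $\kappa_{n-2} \le \kappa_n$.

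Otherwise, move any initial or final letters $E$ of $w$ into $u$ and $v$; they can be returned to $w'$ and $w''$ afterwards. Replacing each $EE$ by $E$, we may then assume $w = Z(EZ)^{n-1}$. Apply \eqref{removeE} to the letters $E$ from left to right, stopping if the first term realizes the minimum.

If the process stops after $j$ of these letters have been changed to $T$, then
\begin{equation*}
\nu(uwv) \ge \nu\bigl(u(ZT)^jZZ(EZ)^{n-j-2}v\bigr) + j(1+\beta).
\end{equation*}
Removing the $j$ letters $T$ with \eqref{removeT} gives $\nu(uwv) \ge \nu(uw_1v)$ for some $w_1 \in W_n(Z)$ containing $ZZ$. This case has already been handled.

If the process does not stop, then
\begin{equation*}
\nu(uwv) \ge \nu\bigl(uZ(TZ)^{n-1}v\bigr) + (n-1)(1+\beta).
\end{equation*}
Rewrite the word on the right as $uXS(ZS)^{n-1}Yv$ by Lemma~\ref{relations}, and remove the $n$ letters $S$ with \eqref{removeS}. This gives a word $w_1 \in W_{n-1}(Z)$ with
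\begin{equation*}
\nu(uwv) \ge \nu(uXw_1Yv) - 1 + (2n-1)\beta.
\end{equation*}
The case $n-1$, applied with the outer words $uX$ and $Yv$, together with \eqref{kappa} completes the induction.
\end{proof}

\subsection{Cabling}

For coprime positive integers $r$ and $p$, run the subtractive Euclidean algorithm on $(r,p)$ until an entry is zero. Let $\mathcal{E}(r,p)$ be the list of the numbers subtracted. For example, $\mathcal{E}(3,2) = (2,1,1)$. These are the sides of a tiling of an $r \times p$ rectangle by squares, so their squares sum to $rp$.

We use the classical description of algebraic knots and their multiplicity sequences by Newton pairs; see \cite[Appendix to Chapter I]{en} and \cite[Section 8.4]{bk}. Begin with the $0$-framed unknot and the empty sequence. Given a knot $K'$ with framing $f'$ and sequence $(m_j')$, and coprime positive $r$ and $p$, let $K$ be the curve on the boundary of a neighborhood of $K'$ that represents $r$ meridians plus $p$ framing longitudes. Give $K$ the framing $f = p^2f' + rp$ induced by this torus, and the sequence consisting of $(pm_j')$ followed by $\mathcal{E}(r,p)$. Every algebraic knot is obtained by iterating this operation. The resulting sequence $(m_j)$ is its multiplicity sequence, up to entries equal to $1$, which do not affect $\sum_j \phi_{m_j}$. By induction, $f = \sum_j m_j^2$.

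\begin{lemma}\label{cables}
For such a framed knot $K$ and any $n \ge 1$, the link $K^n$ of $n$ parallel copies of $K$ satisfies
\begin{equation*}
\mu(K^n) + n - 1 \ge -\sum_j \kappa_{nm_j}.
\end{equation*}
\end{lemma}
\begin{proof}
For the $0$-framed unknot, both sides are zero. Suppose that the claim holds for $K'$. Embed the thickened torus around $K'$ so that $(1,0)$ is the meridian, $(0,1)$ is the framing longitude, and height increases outwards.

Consider quadruples $(\va,\vb;k,l)$ with $\det(\va,\vb) = 1$ and $k\va + l\vb = (r,p)$. Starting from $((1,0),(0,1);r,p)$, the Euclidean algorithm replaces such a quadruple by
\begin{equation*}
(\va+\vb,\vb;k,l-k) \ \text{ if } k \le l, \qquad (\va,\va+\vb;k-l,l) \ \text{ if } k > l.
\end{equation*}
It ends with $\va = (r,p)$ and $(k,l) = (1,0)$. To each quadruple, associate the set of words $W_{nk}(P_\va)W_{nl}(P_\vb)$. The link $K^n$ is the closure of a word in the last of these sets, and this word has $\nu = \mu(K^n)+n-1$.

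Lemma~\ref{blowdown}, applied to the block of letters $P_{\va+\vb}$ and $E$, reverses one step of the algorithm at a cost of $\kappa_{n\min(k,l)}$. Reversing every step produces a word $w \in W_{nr}(P_{(1,0)})W_{np}(P_{(0,1)})$ with
\begin{equation*}
\mu(K^n) + n - 1 \ge \nu(w) - \sum_{m \in \mathcal{E}(r,p)} \kappa_{nm}.
\end{equation*}

The bottom cup followed by $P_{(1,0)}$ is framed isotopic to the cup alone, across a meridian disc. The bottom cup followed by $E$ is a cup together with a split $0$-framed unknot. Working upwards, we can therefore delete every $P_{(1,0)}$ from $w$ without changing $\hat{w}$. Since $P_{(0,1)}^2 = 1$, the link $\hat{w}$ is then $(K')^{n'}$ for some $n' \preceq np$, together with split $0$-framed unknots. Its number of components is one more than the number of letters $E$ in $w$. Hence $\nu(w) = 0$ if $n' = 0$, and otherwise $\nu(w) = \mu((K')^{n'}) + n' - 1$. In either case,
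\begin{equation*}
\nu(w) \ge -\sum_j \kappa_{n'm_j'} \ge -\sum_j \kappa_{npm_j'}.
\end{equation*}
Combining the last two displayed inequalities proves the claim for $K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{vanishing}]
For $\alpha \in [\frac23,1]$, take $\beta = (3\alpha-2)/(2\alpha) \in [0,\frac12]$. Then
\begin{equation*}
\gr_\alpha = \alpha\bigl(q-(1+2\beta)h\bigr) \qquad \text{and} \qquad \phi_n(\alpha) = \alpha\bigl((1-\beta)n^2-\kappa_n\bigr).
\end{equation*}
Since $K$ has framing $\sum_j m_j^2$, the case $n = 1$ of Lemma~\ref{cables} is exactly the claimed bound. At $\alpha = 0$ the claim is that $h \ge 0$, which holds because algebraic knots are closures of positive braids. Both sides are linear in $\alpha$ on $[0,\frac23]$, so the remaining cases follow.
\end{proof}

\section{Algebraic knots, topologically slice knots, and a question}

\begin{proof}[Proof of Theorems~\ref{algebraic} and~\ref{support}]
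The strict transform of the singularity is a smooth disc in a blow-up of $B^4$. Its intersection numbers with the standard exceptional classes are the $m_j$. So Theorem~\ref{adjunction} gives $\Phi_K \le \sum_j \phi_{m_j}$.

By \cite[Theorem 1.2]{family}, every linear piece of $\Phi_K$ has the form $\alpha \mapsto \alpha(q-3h) + (2-\alpha)h$ for some $(h,q)$ in the support of the rational reduced Khovanov homology of $K$. By the universal coefficient theorem, this $(h,q)$ lies in the support over every field. Writing $\min\gr_\alpha$ for the minimum over the support, Proposition~\ref{vanishing} now gives
\begin{equation*}
\sum_j \phi_{m_j}(\alpha) \le \min \gr_\alpha \le \Phi_K(\alpha) \le \sum_j \phi_{m_j}(\alpha)
\end{equation*}
for $\alpha \in [0,1]$. So these quantities are all equal. Theorem~\ref{linear} extends the formula for $\Phi_K$ to $[1,2]$.

The sequence of $T_{p,q}$ is $\mathcal{E}(q,p)$. The formulas for torus knots follow, since $\mathcal{E}(n+1,n) = (n,1,\dots,1)$ and $\mathcal{E}(q+p,p)$ is $p$ followed by $\mathcal{E}(q,p)$.

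The smallest value of $\delta$ is given by the case $\alpha = 1$. For a positive knot, the spanning tree bound of \cite{dl} gives $\delta \le 2g(K)$ on the reduced homology. This value is attained at $(h,q) = (0,s(K))$, and $s(K) = 2g(K) = \sum_j m_j(m_j-1)$.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem~\ref{adjunction}]
The knot $T_{n,n+1}$ bounds a disc of degree $n$ in $B^4 \# \CPbar$, and $\Phi_{T_{2,3}} = \phi_2 = 2\Lambda$. So equality holds for the connected sum of the knots $T_{n_j,n_j+1}$ with $g$ copies of $T_{2,3}$.
\end{proof}

For Theorem~\ref{topslice}, we need a lower bound for knots that are not algebraic. The following is analogous to the relation between $\Upsilon$ and braid index in \cite{fk}.

\begin{cor}\label{bennequin}
If $K$ is the closure of a braid with $n \ge 2$ strands and writhe $w$, then $\Phi_K(\alpha) \ge (w-n+1)\alpha$ for $0 \le \alpha \le \alpha_n$.
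\end{cor}
\begin{proof}
For large $N$, the braid can be turned into $(\sigma_1\cdots\sigma_{n-1})^{Nn+1}$ by inserting $(n-1)(Nn+1)-w$ positive generators, each of which is an oriented saddle move. The closure of the new braid has $\Phi = N\phi_n$, which equals $Nn(n-1)\alpha$ on $[0,\alpha_n]$. Now apply Proposition~\ref{cobordism}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{topslice}]
Let $W$ be the positive untwisted Whitehead double of $T_{2,3}$. For $p \ge 2$, let $W_p$ be its $(p,4p+1)$-cable. The knot $W$ has trivial Alexander polynomial and so is topologically slice \cite{fq}. Hence $K_p = W_p \# -T_{p,4p+1}$ is topologically slice as well.

The knot $W$ is obtained from the unknot by changing a negative crossing to a positive one, that is, by a positive full twist on two coherently oriented strands. This twist raises framings by $4$. It therefore carries the $(p,1)$-cable of the unknot, which is unknotted, to $W_p$. So $W_p$ bounds a disc of degree $2p$ in $B^4 \# \CPbar$, and $\Phi_{W_p} \le \phi_{2p}$.

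On the other hand, $W$ is strongly quasipositive of genus one \cite{rudolph}, so it is the closure of a braid with $n$ strands and writhe $n+1$ for some $n$. Cabling this braid and correcting the framing gives a braid for $W_p$ with $pn$ strands and writhe
\begin{equation*}
p^2(n+1) + (p-1)\bigl(4p+1-p(n+1)\bigr) = pn - 1 + 2p(2p-1).
\end{equation*}
By Corollary~\ref{bennequin} and the upper bound, $\Phi_{W_p}(\alpha) = 2p(2p-1)\alpha$ on $[0,\alpha_{pn}]$. The upper bound also shows that this equality fails for every $\alpha > \alpha_{2p}$. So $\Phi_{W_p}$ has a singularity in $(\frac23,\alpha_{2p}]$. Since $\Phi_{T_{p,4p+1}} = 4\phi_p$ is linear on $[0,\alpha_p]$ and $\alpha_{2p} < \alpha_p$, this is also a singularity of $\Phi_{K_p}$.

As $\alpha_{2p} \to \frac23$, the functions $\Phi_{K_p}$ have infinitely many singular points among them. Each has only finitely many, so they span a group of infinite rank. Finally, any $\Phi_K$ is determined by its initial slope and its finitely many changes of slope, all of which are integers. So the image of $\Phi$ is a subgroup of a free abelian group. The image of the topologically slice knots is therefore free of infinite rank, and the surjection onto it splits.
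\end{proof}

Theorem~\ref{linear} excludes singularities of $\Phi_K$ in $(1,2)$, and the trefoil shows that this interval cannot be enlarged. At the other end, every singularity found above lies to the right of $\frac23$, and those of torus knots accumulate there. We have not been able to decide whether singularities to the left are possible.

\begin{question}
Is $\Phi_K(\alpha) = s(K)\alpha$ for every knot $K$ and every $\alpha \in [0,\frac23]$?
\end{question}

\begin{thebibliography}{99}

\bibitem{eminus} W. Ballinger, \emph{Concordance invariants from the $E(-1)$ spectral sequence on Khovanov homology}, arXiv:2004.10807.

\bibitem{family} W. Ballinger, \emph{A family of concordance homomorphisms from Khovanov homology}, arXiv:2012.06030.

\bibitem{bd} W. Ballinger and G. Dunkerley, \emph{Twisting and foam inequalities for the upsilon invariant}, arXiv:2611.23521.

\bibitem{bw} A. Beliakova and S. Wehrli, \emph{Categorification of the colored Jones polynomial and Rasmussen invariant of links}, Canad. J. Math. \textbf{60} (2008).

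\bibitem{bn} J. Bodn\'ar and A. N\'emethi, \emph{Lattice cohomology and rational cuspidal curves}, Math. Res. Lett. \textbf{23} (2016).

\bibitem{bk} E. Brieskorn and H. Kn\"orrer, \emph{Plane algebraic curves}, Birkh\"auser, 1986.

\bibitem{cg} A. Chandler and E. Gorsky, \emph{Structures in HOMFLY-PT homology}, arXiv:2209.13058.

\bibitem{cherednik} I. Cherednik, \emph{Double affine Hecke algebras}, Cambridge University Press, 2005.

\bibitem{cooper} B. Cooper, \emph{Non-orientable surfaces bounded by links of plane curve singularities}, arXiv:2612.51033.

\bibitem{dl} O. Dasbach and A. Lowrance, \emph{Turaev genus, knot signature, and the knot homology concordance invariants}, Proc. Amer. Math. Soc. \textbf{139} (2011).

\bibitem{en} D. Eisenbud and W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Princeton University Press, 1985.

\bibitem{fk} P. Feller and D. Krcatovich, \emph{On cobordisms between knots, braid index, and the Upsilon-invariant}, Math. Ann. \textbf{369} (2017).

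\bibitem{fq} M. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{gh} E. Gorsky and M. Hogancamp, \emph{Hilbert schemes and $y$-ification of Khovanov--Rozansky homology}, Geom. Topol. \textbf{26} (2022). Numbering as in arXiv:1712.03938.

\bibitem{ghm} E. Gorsky, M. Hogancamp, and A. Mellit, \emph{Tautological classes and symmetry in Khovanov--Rozansky homology}, arXiv:2103.01212.

\bibitem{hom} J. Hom, \emph{An infinite-rank summand of topologically slice knots}, Geom. Topol. \textbf{19} (2015).

\bibitem{mmsw} C. Manolescu, M. Marengon, S. Sarkar, and M. Willis, \emph{A generalization of Rasmussen's invariant, with applications to surfaces in some four-manifolds}, Duke Math. J. \textbf{172} (2023).

\bibitem{oss} P. Ozsv\'ath, A. Stipsicz, and Z. Szab\'o, \emph{Concordance homomorphisms from knot Floer homology}, Adv. Math. \textbf{315} (2017).

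\bibitem{rasmussen} J. Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. \textbf{182} (2010).

\bibitem{ren} Q. Ren, \emph{Lee filtration structure of torus links}, arXiv:2305.16089.

\bibitem{rudolph} L. Rudolph, \emph{Quasipositivity as an obstruction to sliceness}, Bull. Amer. Math. Soc. \textbf{29} (1993).

\bibitem{sano} T. Sano, \emph{A $y$-ification of Khovanov homology}, arXiv:2602.17435.

\bibitem{sano2} T. Sano, \emph{$y$-ified Khovanov homology, Koszul duality, and knot concordance}, arXiv:2612.02249.

\bibitem{stosic} M. Sto\v{s}i\'c, \emph{Homological thickness and stability of torus knots}, Algebr. Geom. Topol. \textbf{7} (2007).

\end{thebibliography}

\end{document}
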